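# Variable selection at the critical sample size for deterministic designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study variable selection in the model $Y=X\beta+z$, where $z\sim N(0,I_n)$, the design $X$ is fixed, and $\beta$ has about $s$ rare and weak nonzero coordinates of size $\tau$. The sharp theory for fixed designs treats weak correlations between columns as negligible. They stop being negligible when $n$ is of order $s\log p$, and no filter removes them.

We find the leading term of the minimax Hamming distance in this regime. The result covers all designs with a sparse graph of strong dependence, a bound on the spectral norm and no near-duplicate columns, provided that interference between signals does not exceed the noise. Each variable has an *information index*, computed from log-determinants of the Gram matrix. A signal is recoverable when its index is above $\log(p/s)$ and unrecoverable when it is below.

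In particular, every incoherent tight frame with $n>2s\log_2(p/s)$ has an all-or-nothing transition at
$$\tfrac n2\log(1+s\tau^2/n)=s\log(p/s).$$
This threshold was known for Gaussian designs, and it lies strictly below the signal strength that message passing needs there. The proof uses no randomness or symmetry of $X$.

*Keywords:* all-or-nothing transition, Hamming distance, phase diagram, polymatroid, rare and weak signals, universality.

## 1. Introduction

We observe
$$Y=X\beta+z,\qquad X=[x_1,\dots,x_p]\in\mathbb R^{n\times p},\quad z\sim N(0,I_n),\tag{1.1}$$
and wish to recover the signs of $\beta$. The columns $x_j$ have unit length, and $G=X'X$ is the Gram matrix. Three features define our setting:

- Each coordinate is a signal with probability $\varepsilon\approx p^{-\vartheta}$, and the signals have size $\tau\asymp\sqrt{\log p}$.
- The design is a given matrix, with no model for how it was produced.
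- The sample size may be as small as a constant times $s\log p$, where $s=p\varepsilon$.

The last feature changes the problem. In the marginal statistic $x_j'Y$, the other signals produce an interference term with variance about $\varepsilon\tau^2\sum_{k\ne j}G(j,k)^2$. Since $\|G\|_F^2\ge p^2/n$, this variance is at least about $s\tau^2/n$ on average. When $n\asymp s\log p$, interference is therefore comparable to the noise, even if every off-diagonal entry of $G$ is tiny. Filtering does not help, because any $DG$ with unit diagonal has rank at most $n$ and obeys the same Frobenius bound.

### 1.1. Limitations of local methods

Ji and Jin (2012), Jin, Zhang and Zhang (2014) and Ke, Jin and Fan (2014) found minimax Hamming rates by splitting the regression into small subproblems along a sparse graph. Ke, Jin and Fan reach dense Gram matrices by filtering first, and they leave open what happens when no simple operation makes $G$ sparse. In all three papers, correlations outside the graph are negligible.

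Other results allow $n\asymp s\log p$ with a fixed incoherent design, but do not give sharp constants (Candès and Plan, 2009; Bajwa, Calderbank and Jafarpour, 2010). Chandrasekaran, Meka and Stavropoulos (2025) allow any design with a random support. They study prediction and lose polynomial factors in $s$.

### 1.2. Limitations of random-design arguments

For i.i.d. Gaussian designs, the threshold is the Gaussian channel capacity. See Joseph and Barron (2012), Gamarnik and Zadik (2022) and Reeves, Xu and Zadik (2019a). The last paper proves an all-or-nothing transition at high signal-to-noise ratio and asks how far it extends beyond Gaussian designs. Exact formulas at linear sparsity are due to Reeves and Pfister (2019) and Barbier et al. (2020), and, for rotationally invariant designs under a high-temperature condition, to Li et al. (2024). All these proofs average over $X$.

Universality theorems reach nearly deterministic designs, but they concern convex estimators and first-order algorithms (Dudeja, Sen and Lu, 2024). Such algorithms stop short of the statistical threshold. In the remaining range one must rule out exponentially many competing supports that share almost nothing with the true one. Coherence bounds give no direct control over sets this large. We know of no earlier result that identifies the threshold in this range for a deterministic design.

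### 1.3. Replacing signals by Gaussian noise

We remove the signals gradually and track the information in $Y$. The main step is a dichotomy. One more signal at coordinate $j$ either contributes essentially its full entropy $\log(1/\varepsilon)$, or contributes as much as Gaussian noise of equal variance in direction $x_j$. We replace signals of the second kind by Gaussian noise and reveal those of the first kind. What remains is a Gaussian model, whose information is a log-determinant.

The dichotomy holds because a signal that cannot be located does not change the posterior variance in its own direction. We prove this by compressing the unlocated signals into a message of negligible entropy.

Several ingredients are borrowed:

- The path adapts to the model, as in the adaptive interpolation of Barbier and Macris (2019).
- Integrating information increments is the area-theorem method used by Reeves and Pfister (2019).
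- Regularizing a posterior by a small perturbation goes back at least to Montanari (2008).
- The compression step is in the spirit of Eldan (2018) and Austin (2019), and our use of couplings follows Polyanskiy and Wu (2016).
- The log-determinant constraints are those of the Gaussian multiple-access channel (Tse and Hanly, 1998).

### 1.4. Content and notation

Section 2 states the results and applies them to tight frames and stationary designs. Section 3 discusses their scope. Sections A–C contain the proofs.

We write $[p]=\{1,\dots,p\}$ and $\langle A,B\rangle=\operatorname{tr}(A'B)$. The Euclidean, spectral and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. Entropy, differential entropy and mutual information are $H$, $h$ and $I(\cdot\,;\cdot)$, in nats. Limits are taken as $p\to\infty$ along an arbitrary sequence of designs.

## 2. Main results

### 2.1. Rare and weak signal model

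Fix $\vartheta\in(0,1)$ and $r>0$, and let
$$\varepsilon=p^{-\vartheta+o(1)},\qquad \tau^2=(2r+o(1))\log p,\qquad s=p\varepsilon,\qquad L=\log(1/\varepsilon).$$
The coefficients are $\beta_j=b_j\mu_j$, where the $b_j$ are i.i.d. Bernoulli$(\varepsilon)$ and $\mu\in\{-\tau,\tau\}^p$ is arbitrary. This is the model of Ke, Jin and Fan (2014) with equal signal strengths. Allowing randomized procedures, put
$$\mathrm{Hamm}_p^*=\inf_{\hat\beta}\ \max_{\mu}\ E\sum_{j=1}^p1\{\operatorname{sgn}\hat\beta_j\ne\operatorname{sgn}\beta_j\}.$$
The estimator $\hat\beta=0$ has risk $s$.

### 2.2. Conditions on the design

- **(C1) Sparse graph of strong dependence.** For each fixed $a>0$,
$$\max_j\#\{k:|G(j,k)|>\log^{-a}p\}=p^{o(1)}.$$
- **(C2) Interference at most the noise.** We have $\varepsilon\tau^2\|G\|=O(1)$ and
$$\max_j\ \varepsilon\tau^2\sum_kG(j,k)^2\le1+o(1).$$
- **(C3) No near-duplicates.** For a constant $c_0\in(0,1)$, $|G(j,k)|\le1-c_0$ whenever $j\ne k$.

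Condition (C1) holds if the off-diagonal entries are at most $p^{-c}$, or decay polynomially in $|j-k|$, or are sums of these two types. Both parts of (C2) follow from $\varepsilon\tau^2\|G\|\le1$. There is no separate condition on $n$ or on sparse eigenvalues.

### 2.3. The information index

For $A\subset[p]$, define
$$K_A=\varepsilon\tau^2\sum_{j\in A}x_jx_j',\qquad K=K_{[p]},\qquad \psi(A)=\tfrac12\log\det(I+K_A).$$
The function $\psi$ is increasing and submodular, because
$$\psi(A\cup\{j\})-\psi(A)=\tfrac12\log\{1+\varepsilon\tau^2x_j'(I+K_A)^{-1}x_j\},\qquad j\notin A.\tag{2.1}$$
Let $\mathcal B$ be the set of $w\in\mathbb R^p$ such that $\varepsilon\sum_{j\in A}w_j\le\psi(A)$ for all $A$, with equality for $A=[p]$.

**Definition 2.1.** The vector of *information indices* $\omega=(\omega_1,\dots,\omega_p)$ is the point of $\mathcal B$ with the smallest Euclidean norm.

Thus $\omega$ shares the available information among the variables as evenly as the design permits. It can be computed to any accuracy in polynomial time by submodular minimization. We need two classical facts.

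**Lemma 2.1** (Edmonds, 1970; Fujishige, 1980).

(a) *For an ordering $\sigma$ of $[p]$, let $\varepsilon w_j^\sigma$ be the increment (2.1) with $A$ the set of predecessors of $j$. Then $\mathcal B$ is the convex hull of the vectors $w^\sigma$.*

(b) *Every set $A_\lambda=\{j:\omega_j\le\lambda\}$ satisfies $\varepsilon\sum_{j\in A_\lambda}\omega_j=\psi(A_\lambda)$.*

Part (b) and $\omega\in\mathcal B$ give, for all $\lambda\geq 0$,
$$\min_{A\subset[p]}\{\psi(A)+\varepsilon\lambda|A^c|\}=\varepsilon\sum_j\min\{\omega_j,\lambda\}.\tag{2.2}$$

### 2.4. Mutual information and the minimax Hamming distance

**Theorem 2.1.** *Under (C1) and (C2), uniformly in $\mu$,*
$$I(\beta;Y)=\min_{A\subset[p]}\{\psi(A)+\varepsilon L|A^c|\}+o(sL)=\varepsilon\sum_j\min\{\omega_j,L\}+o(sL).$$

The upper bound is elementary. The content of the theorem is that every design in the class attains it. The main result follows from this formula.

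**Theorem 2.2.** *Under (C1)–(C3), for every fixed $\gamma\in(0,1)$,*
$$\varepsilon\,\#\{j:\omega_j\le(1-\gamma)L\}-o(s)\ \le\ \mathrm{Hamm}_p^*\ \le\ \varepsilon\,\#\{j:\omega_j\le(1+\gamma)L\}+o(s).$$

Unless a positive fraction of the indices is $(1+o(1))L$, this says
$$\mathrm{Hamm}_p^*=\varepsilon\,\#\{j:\omega_j<\log(1/\varepsilon)\}+o(s).$$
For $G=I$ we have $\omega_j\sim r\log p$, which gives the familiar boundary $r=\vartheta$. In general $\omega_j$ depends on the whole design. The risk can be a nontrivial fraction of $s$, as happens for block-diagonal designs with unequal blocks.

### 2.5. Application to tight frames

Every design has $\|G\|\ge p/n$, with equality for tight frames.

**Corollary 2.1.** *Suppose (C1) and (C3) hold, $\|G\|\le(1+o(1))p/n$, and $n=(\delta+o(1))s\log p$ with $\delta>2\vartheta/\log2$. Put*
$$r^*(\vartheta,\delta)=\frac\delta2\left(e^{2\vartheta/\delta}-1\right).$$
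*Then $\mathrm{Hamm}_p^*/s\to1$ if $r<r^*$, and $\mathrm{Hamm}_p^*/s\to0$ if $r>r^*$.*

*Proof.* The assumption on $\delta$ gives $r^*<\delta/2$. Adding noise lowers $r$, so we may assume $r\le\delta/2$. Then $\|K\|\to P:=2r/\delta\le1$, and (C2) holds.

Put $\bar\omega=\frac\delta2\log(1+P)\log p$. On $[0,\|K\|]$ the function $\log(1+x)$ lies above its chord, so $\psi(A)\ge(1-o(1))\varepsilon|A|\bar\omega$ uniformly in $A$. Lemma 2.1(b) then gives $\min_j\omega_j\ge(1-o(1))\bar\omega$.

By Jensen's inequality, the average of the $\omega_j$, which is $\psi([p])/s$, is at most $(1+o(1))\bar\omega$. Hence all but $o(p)$ indices equal $(1+o(1))\bar\omega$, and Theorem 2.2 applies. ∎

The corollary covers the following designs.

- *Dual BCH frames.* Fix $t\ge2$ and let $n=2^m$, $p=n^t$. Take the entries
$$n^{-1/2}(-1)^{\operatorname{Tr}(a_1u+a_2u^3+\dots+a_tu^{2t-1})},\qquad u,a_1,\dots,a_t\in\mathbb F_{2^m}.$$
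The rows are orthogonal. Off-diagonal correlations are at most $(2t-2)/\sqrt n$ by the Carlitz–Uchiyama bound (MacWilliams and Sloane, 1977).
- *Lag regression.* Let $X(i,j)=\xi_{i-j}/\sqrt n$ for a $\pm1$ maximal-length sequence $\xi$ of period $p$. Then $\|G\|\le(p+1)/n$. The correlations are $O(\sqrt p\log p/n)$ (Sarwate, 1984), which suffices for $\vartheta<1/2$.
- *Gaussian designs* with normalized columns, with probability tending to one.

For comparison, in these examples a typical $x_j'Y$ is approximately $N(\beta_j,1+2r/\delta)$. Marginal screening therefore needs $r>r^{\rm ms}=\vartheta/(1-2\vartheta/\delta)$. This is also the value predicted for message passing on Gaussian designs (Reeves, Xu and Zadik, 2019b). The phase diagram has three regions:

- $r<r^*$: no procedure improves on $\hat\beta=0$ to leading order.
- $r^*<r<r^{\rm ms}$: almost full recovery is possible, but we know of no efficient method that achieves it for these designs.
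- $r>r^{\rm ms}$: marginal screening suffices.

For $\vartheta=1/2$ and $\delta=3/2$, the two thresholds are $r^*\approx0.71$ and $r^{\rm ms}=1.5$.

### 2.6. Application to stationary designs

Let $G$ be circulant, with eigenvalues $\lambda_1,\dots,\lambda_p$. The vector $\omega$ is unique, so it is invariant under cyclic shifts. Therefore
$$\omega_j=\frac1{2s}\sum_{k=1}^p\log(1+\varepsilon\tau^2\lambda_k)\quad\text{for all }j.$$
Under (C1)–(C3), the transition is all-or-nothing and occurs where this quantity equals $L$. The threshold thus depends on $G$ only through its spectrum.

## 3. Discussion

At the critical sample size, dense weak correlations have a first-order effect on variable selection, and $\psi$ describes that effect exactly. The limiting risk is computable in polynomial time, although we know no efficient estimator that attains it. In the language of coding, Corollary 2.1 says that incoherent tight frames give capacity-achieving superposition codes with equal powers, at rates below half a bit per observation.

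The results have three limitations.

First, we have not removed the constant $1$ in (C2). For tight frames this costs nothing when $n>2s\log_2(p/s)$, but smaller sample sizes remain open. In the proof of Theorem 2.1, the constant is used only to show that an unlocatable signal stays unlocatable as its amplitude shrinks. Heuristically, this could fail at high signal-to-noise ratio if the columns generated a coarse lattice. We do not know whether such a design can satisfy (C1).

Second, the signals have equal strengths, and we obtain only the leading term of the risk. When that term vanishes, we do not find the rate.

Third, the optimal procedure in Section C.2 takes exponential time and uses a least favorable prior on the signs.

## A. The information carried by one more signal

By sufficiency we may assume $n\le p$. We call $j$ and $k$ *neighbors* if $|G(j,k)|>\log^{-70}p$. By (C1), each index has $p^{o(1)}$ neighbors, itself included.

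The abbreviation *w.o.p.* means with probability $1-O(p^{-a})$ for every $a$. The variables we discard on the exceptional events have second moments polynomial in $p$. These events therefore contribute $O(p^{-a})$ to expectations, and we omit those terms.

### A.1. Tools

Let $U$ have moments of all orders and be independent of $z$. For $S\succ0$, put $\bar\Gamma_S=E\operatorname{Cov}(U\mid S^{1/2}U+z)$ and $\mathsf m(\kappa)=\operatorname{tr}\bar\Gamma_{\kappa I}$.

**(T1)** (Guo, Shamai and Verdú, 2005; Payaró and Palomar, 2009.) The gradient of $S\mapsto I(U;S^{1/2}U+z)$ is $\bar\Gamma_S/2$. The matrix $\bar\Gamma_S$ is nonincreasing in $S$, and $\mathsf m'(1)=-E\|\operatorname{Cov}(U\mid U+z)\|_F^2$.

The Fisher information matrix of $U+z$ is $J=I-\bar\Gamma_I$. It does not increase when an independent vector is added. Adding $N(0,vxx')$ noise changes the entropy at rate $x'Jx/2$ in $v$.

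**(T2)** (Tropp, 2012.) Independent symmetric matrices satisfy
$$E\operatorname{tr}e^{\sum_j M_j}\le\operatorname{tr}\exp\sum_j\log Ee^{M_j}.$$
If they are $n\times n$, centered, bounded in norm by $R$, and $\|\sum_jEM_j^2\|\le v$, then
$$P\Big(\Big\|\sum_jM_j\Big\|>x\Big)\le2n\exp\{-x^2/(2v+2Rx/3)\}.$$

**(T3)** (Marton, 1986; Talagrand, 1996.) Suppose a law has relative entropy $D$ with respect to a product of $m$ measures. Then the two can be coupled to differ in at most $\sqrt{mD/2}$ coordinates on average. A law with relative entropy $D$ with respect to a standard Gaussian can be coupled with it at mean squared distance at most $2D$.

### A.2. Background models

Fix $\eta\in(0,1/8)$. A *background* is a model $Y=U+z$ with
$$U=\int\theta x_j\,(\mathcal N-\nu)(dj,d\theta)+\Sigma_0^{1/2}g.$$
Here $g$ is standard Gaussian, and $\mathcal N$ is an independent Poisson process on $[p]\times[0,\tau_0]$ with $\tau/2\le\tau_0\le\tau$. At each $j$, its intensity is
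$$\nu_j=\varepsilon\{c\,\delta_{\tau_0}+\eta\,\mathrm{Unif}[0,\tau_0]\},\qquad c\in[0,1].$$
We call the points from the uniform part *probes*. We require $\Sigma:=\operatorname{Cov}(U)\preceq(1-2\eta)K$. By (C2), for large $p$,
$$x_j'\Sigma x_j\le1-\eta,\qquad\|\Sigma\|=O(1),\qquad\operatorname{tr}\Sigma\le s\tau^2.\tag{A.1}$$

Let $q$ be the density of $Y$, and write
$$\hat U(y)=E[U\mid Y=y],\qquad\Gamma(y)=\operatorname{Cov}(U\mid Y=y),\qquad\bar\Gamma=E\Gamma(Y).$$
An omitted argument is $Y$. The background is *regular* if
$$\mathsf m(1-u)-\mathsf m(1+u)\le u\,s\log^2p\quad\text{for all }0<u\le1/2.\tag{A.2}$$
By (T1), regularity implies $E\|\Gamma\|_F^2\le s\log^2p$. All error terms below are uniform over regular backgrounds.

Let $\mathcal N_j$ be the number of points at $j$, and put $M=\sum_j\mathcal N_jx_jx_j'$. We have $\log Ee^{\mathcal N_jx_jx_j'}=(e-1)E\mathcal N_j\,x_jx_j'$ and $\|EM\|\le2\varepsilon\|G\|=o(1)$. So (T2) gives
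$$Ee^{\|M\|}\le2p.\tag{A.3}$$
In particular, $\|M\|\le\log^2p$ w.o.p.

The sum of $\theta x_j$ over any $k$ points of $\mathcal N$ has squared norm at most $\|M\|\tau^2k$. The centering vector has squared norm $O(s)$. Hence $|U|=O(\sqrt s\log^{3/2}p)$ w.o.p. By conditional Jensen,
$$|\hat U|\le R:=\sqrt s\log^2p\quad\text{w.o.p.}\tag{A.4}$$

### A.3. Short messages do not bias the posterior covariance

**Lemma A.1.** *In a regular background, let $\xi$ be a discrete variable that is conditionally independent of $(\mathcal N,g,z)$ given $Y$. Suppose $H(\xi)\le s\log^{-60}p$. If $B=B(\xi)$ is symmetric and $\|B\|\le1$, then*
$$|E\langle B,\Gamma-\bar\Gamma\rangle|=O(s\log^{-4}p).$$

*Proof.* Conditional independence gives
$$E\langle B,\Gamma\rangle=E[U'BU]-E[\hat U'BU].\tag{A.5}$$

*Step 1: coupling.* Write $\mathcal N$ as a superposition of $\lceil s\rceil$ i.i.d. Poisson blocks. Apply (T3) first to the blocks given $\xi$, and then to $(g,z)$ given $\xi$ and the blocks. Each relative entropy has mean at most $H(\xi)$.

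This produces a copy $(\tilde U,\tilde z)$ of $(U,z)$ that is independent of $\xi$. On average, $O(\sqrt{sH(\xi)})$ blocks differ. W.o.p., every block has at most $\log^2p$ points, and both copies of $M$ have norm at most $\log^2p$. Therefore
$$\Delta^2:=E|U-\tilde U|^2+E|z-\tilde z|^2=O\big(\sqrt{sH(\xi)}\log^5p+H(\xi)\big)=O(s\log^{-25}p).$$
It follows that
$$E[U'BU]=E\langle B,\Sigma\rangle+O(s\log^{-12}p).\tag{A.6}$$

*Step 2: convexity.* Let $\phi$ be the standard Gaussian density, and put
$$\Lambda(y)=\log\frac{q(y)}{\phi(y)}=\log Ee^{y'U-|U|^2/2}.$$
This function is convex, its gradient is $\hat U(y)$, and $-\operatorname{tr}\Sigma/2\le\Lambda(y)\le|y|^2/2$.

Define $\Lambda_R(y)=\inf_{w}\{\Lambda(w)+R|y-w|\}$. It is $R$-Lipschitz and at most $\Lambda$. It lies above every tangent plane of $\Lambda$ whose slope has norm at most $R$.

Put $u=\log^{-6}p$ and $T=I+uB$. By (A.4) and the coupling,
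$$E\Lambda(Y)+uE[\hat U'BU]\le E\Lambda_R(z+TU)\le E\Lambda(\tilde z+T\tilde U)+3R\Delta.\tag{A.7}$$

*Step 3: a fixed matrix.* Condition on $\xi$, which does not affect $(\tilde U,\tilde z)$, and put $S=T^2$. Nonnegativity of relative entropy gives
$$E[\Lambda(\tilde z+T\tilde U)\mid\xi]\le F(S):=\tfrac12\langle S,\Sigma\rangle-I(U;S^{1/2}U+z).$$
Indeed, $F(S)$ is the relative entropy of $TU+z$ with respect to $\phi$ for this fixed $T$. In particular, $F(I)=E\Lambda(Y)$.

On the segment from $I$ to $S$, the matrices $\bar\Gamma_{S'}$ lie between $\bar\Gamma_{(1+3u)I}$ and $\bar\Gamma_{(1-3u)I}$. By (A.2), they are within $6us\log^2p$ of $\bar\Gamma$ in trace norm. Integrating the gradient in (T1) gives
$$F(S)-F(I)\le u\langle B,\Sigma-\bar\Gamma\rangle+O(u^2s\log^2p).$$
Substitute this into (A.7) and divide by $u$:
$$E[\hat U'BU]\le E\langle B,\Sigma-\bar\Gamma\rangle+O(s\log^{-4}p).$$
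Together with (A.5) and (A.6), this is the lower bound in the lemma. Applying it to $-B$ gives the upper bound. ∎

### A.4. Posterior variance along an unlocated signal

Define the log-likelihood ratio
$$\ell_j(\theta)=\log\frac{q(Y)}{q(Y+\theta x_j)}.$$
Its derivatives are
$$\ell_j'(\theta)=x_j'Y+\theta-x_j'\hat U(Y+\theta x_j),\qquad\ell_j''(\theta)=1-x_j'\Gamma(Y+\theta x_j)x_j.\tag{A.8}$$
Put $L_1=(1-\eta)L$, $L_2=(1-\eta/2)L$, and
$$e_j=\frac1{\tau_0}\int_0^{\tau_0}\big|x_j'\{\Gamma(Y+\theta x_j)-\bar\Gamma\}x_j\big|\,1\{\ell_j(\theta)\le L_2\}\,d\theta.$$

**Lemma A.2.** *In a regular background, $\varepsilon\sum_jEe_j=o(s)$.*

*Proof.* *Step 1: change of measure.* Let $\rho_{j\theta}=q(Y-\theta x_j)/q(Y)$ and
$$\pi_j=\frac\varepsilon{\tau_0}\int_0^{\tau_0}\rho_{j\theta}\,1\{\rho_{j\theta}\le e^{L_2}\}\,d\theta.$$
Then $\pi_j\le\varepsilon^{\eta/2}$ and $E\pi_j\le\varepsilon$. Translating by $\theta x_j$ gives
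$$\varepsilon\sum_jEe_j=E\sum_j\pi_j\,|x_j'(\Gamma-\bar\Gamma)x_j|.\tag{A.9}$$

By the Mecke formula (Last and Penrose, 2017), $E[\mathcal N_j\mid Y]=\int\rho_{j\theta}\,\nu_j(d\theta)$. The probes make this at least $\eta\pi_j$. So $\Pi=\sum_j\pi_jx_jx_j'$ satisfies $\eta\Pi\preceq E[M\mid Y]$. By Jensen and (A.3), $\|\Pi\|\le\log^2p$ w.o.p.

Set
$$w_j=\pi_j\operatorname{sgn}\{x_j'(\Gamma-\bar\Gamma)x_j\}\,1\{\|\Pi\|\le\log^2p\},\qquad B=\sum_jw_jx_jx_j'.$$
Up to a negligible term, (A.9) equals $E\langle B,\Gamma-\bar\Gamma\rangle$. Moreover,
$$\|B\|\le\log^2p,\qquad\max_j\sum_k|w_k|G(j,k)^2\le\log^2p.\tag{A.10}$$

*Step 2: compression.* Put $\alpha=\log^{-62}p$. Given $Y$, independently for each $j$, let $\xi_j=\operatorname{sgn}w_j$ with probability $\alpha|w_j|$, and $\xi_j=0$ otherwise. Since $P(\xi_j\ne0)\le\alpha\varepsilon$,
$$H(\xi)\le\alpha s\log\frac{2e}{\alpha\varepsilon}\le s\log^{-60}p.$$
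Define
$$\hat B=\alpha^{-1}\sum_j\xi_jx_jx_j',\qquad\bar w_j=E[w_j\mid\xi],\qquad B_0=E[B\mid\xi].$$
Both $\hat B$ and $B_0$ are functions of $\xi$, and $E[\hat B\mid Y]=B$. Hence
$$E\|B-B_0\|_F^2=E\langle B-B_0,B-\hat B\rangle=E\langle B_0,\hat B-B\rangle=E\sum_{j,k}\bar w_j\Big(\frac{\xi_k}\alpha-w_k\Big)G(j,k)^2.$$

Because $|\bar w_j|\le\varepsilon^{\eta/2}$, neighboring pairs contribute at most $\varepsilon^{\eta/2}p^{o(1)}s$.

Now fix $j$ and sum over the non-neighbors $k$. Given $Y$, the terms $(\xi_k/\alpha-w_k)G(j,k)^2$ are independent, centered and bounded by $2\log^{-78}p$. By (A.10), their total variance is at most $\log^{-76}p$. Bernstein's inequality shows that, w.o.p., all $p$ of these sums are at most $\log^{-6}p$ in absolute value. Since $E\sum_j|\bar w_j|\le s$,
$$E\|B-B_0\|_F^2=O(s\log^{-6}p).$$

*Step 3: conclusion.* Cauchy–Schwarz and regularity give $E\langle B-B_0,\Gamma-\bar\Gamma\rangle=O(s\log^{-2}p)$. Lemma A.1, applied to $B_0/\log^2p$, gives the same bound for $E\langle B_0,\Gamma-\bar\Gamma\rangle$. ∎

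### A.5. The dichotomy

Put
$$\Phi_j=E\ell_j(\tau_0)\ge0,\qquad\iota_j=\tfrac12\tau_0^2(1-x_j'\bar\Gamma x_j)\in[0,\tau^2/2].$$

**Proposition A.1.** *In a regular background,*
$$\varepsilon\sum_j\Phi_j\ge\varepsilon\sum_j\min\{\iota_j,L_1\}-o(sL).$$

*Proof.* *Step 1: a tail bound.* Split $x_j'U=V+W$, where $V$ collects the centered Poisson points at the neighbors of $j$. Then $E|V|\le\varepsilon p^{o(1)}$.

The jumps of $W$ are at most $\tau\log^{-70}p$. So (A.1) gives, for $\lambda=O(\tau)$,
$$Ee^{\lambda W}\le\exp\{(1+o(1))(1-\eta)\lambda^2/2\}.$$
Take $a=\sqrt{2L_1}$ and $\lambda=a/(1-\eta)$. The inequalities of Markov and Jensen give
$$P(x_j'\hat U>a)\le E(x_j'U-a+1)_+\le\varepsilon^{1-o(1)}.$$
Changing measure as in (A.9),
$$P\{\ell_j(\tau_0)\le L_1,\ x_j'\hat U(Y+\tau_0x_j)>a\}\le e^{L_1}\varepsilon^{1-o(1)}=o(1).$$
Let $\mathcal G_j$ be the event that this does not happen and that $|x_j'Y|+|x_j'\hat U|\le L^{1/4}$. By Chebyshev's inequality, $P(\mathcal G_j)\to1$ uniformly in $j$.

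*Step 2: the whole path stays below $L_2$.* Work on $\mathcal G_j\cap\{\ell_j(\tau_0)\le L_1\}$. The map $\theta\mapsto x_j'\hat U(Y+\theta x_j)$ is nondecreasing, so it is at most $a$ on $[0,\tau_0]$.

Put $\theta_0=a+L^{1/4}$. For $\theta_0\le\theta\le\tau_0$, (A.8) gives $\ell_j'(\theta)\ge0$. Hence $\ell_j(\theta)\le L_1$ on this interval.

For $0\le\theta\le\theta_0$, we use $\ell_j''\le1$:
$$\ell_j(\theta)\le L^{1/4}\theta+\theta^2/2\le L_1+o(L)\le L_2.$$
Thus the indicator in $e_j$ equals $1$ throughout $[0,\tau_0]$. Taylor's formula now gives
$$\ell_j(\tau_0)\ge\iota_j-L^{1/4}\tau-\tau^2e_j.$$

*Step 3: averaging.* On all of $\mathcal G_j$, we have shown that
$$\ell_j(\tau_0)\ge\min\{\iota_j,L_1\}-L^{1/4}\tau-\tau^2e_j.$$
Since $Ee^{-\ell_j(\tau_0)}=1$, the negative part of $\ell_j(\tau_0)$ has mean at most $1$. Therefore
$$\Phi_j\ge\min\{\iota_j,L_1\}-o(L)-\tau^2Ee_j.$$
Sum over $j$ and apply Lemma A.2. ∎

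## B. Proof of Theorem 2.1

Changing the signs of columns affects neither the conditions nor $\psi$, so take $\mu_j=\tau$ for all $j$.

### B.1. Upper bound

For every $A$, the Gaussian maximum-entropy bound gives
$$I(\beta;Y)\le H(b_{A^c})+I(b_A;Y\mid b_{A^c})\le\varepsilon(L+1)|A^c|+\psi(A).\tag{B.1}$$

### B.2. The interpolating models

For $t\in[0,1]$ and $v\in[0,1]^p$, let $U_{t,v}$ be the sum of two independent parts:

- centered Poisson points with intensity $\varepsilon\{(1-t)\delta_\tau+\eta\,\mathrm{Unif}[0,\tau]\}$ at each $j$;
- a Gaussian vector with covariance $K_v=\varepsilon\tau^2\sum_jv_jx_jx_j'$.

For $\kappa>0$, put
$$\mathcal I(t,v,\kappa)=h(\sqrt\kappa\,U_{t,v}+z)-h(z).$$
If $\max_jv_j\le t$ and $\kappa\in\mathcal W:=[1-4\eta,1-3\eta]$, then $\sqrt\kappa\,U_{t,v}+z$ is a background with $\tau_0=\sqrt\kappa\,\tau$. We define $\Phi_j$ and $\iota_j$ by the same formulas for all $(t,v,\kappa)$.

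Raising the intensity of points $\tau_0x_j$ changes the density at rate $q(y-\tau_0x_j)-q(y)$, up to a translation. Together with (T1), this gives
$$\partial_t\mathcal I=-\varepsilon\sum_j\Phi_j,\qquad\partial_{v_j}\mathcal I=\varepsilon\iota_j.\tag{B.2}$$

We also have
$$\mathcal I(0,0,\kappa)\le I(\beta;Y)+\eta s\tau^2+o(sL),\qquad\kappa\le1.\tag{B.3}$$
To see this, note first that the probes add at most half their total variance to the information. Next, raise $\kappa$ to $1$ and the Poisson mean from $\varepsilon$ to $-\log(1-\varepsilon)$; neither change lowers the information. The resulting counts $N_j$ satisfy $1\{N_j\ge1\}\sim b_j$. Revealing the excesses $(N_j-1)_+$ costs entropy $O(p\varepsilon^2L)=o(sL)$.

### B.3. The path

Let $\chi$ be Lipschitz and nonincreasing, with $\chi=1$ on $[0,L-1]$ and $\chi=0$ on $[L,\infty)$. Then
$$\chi(\iota)\iota+(1-\chi(\iota))L\le\min\{\iota,L\}+1.\tag{B.4}$$
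For each $\kappa>0$, let $v(t;\kappa)$ solve
$$\dot v_j=\chi\big(\iota_j(t,v,\kappa)\big),\qquad v(0)=0.$$
For fixed $p$, the right side is Lipschitz in $v$. So the solution is unique, and $0\le v_j\le t$.

Let $J$ be the Fisher information matrix of $U_{t,v}+z/\sqrt\kappa$. Then $\iota_j=\tau^2x_j'Jx_j/2$. By (T1), $\iota_j$ is nonincreasing in every $v_k$ and nondecreasing in $\kappa$. The system is therefore cooperative. By the Kamke comparison theorem (Smith, 1995), each $v_j(t;\kappa)$ is nonincreasing in $\kappa$.

The mean squared error for estimating $U_{t,v}$ is
$$\mathsf m(t,v,\kappa)=n/\kappa-\operatorname{tr}J/\kappa^2.$$
It is nondecreasing in $v$ and nonincreasing in $\kappa$. Hence $m_t(\kappa)=\mathsf m(t,v(t;\kappa),\kappa)$ is nonincreasing, with values in $[0,2s\tau^2]$.

Freezing $v=v(t;\kappa)$, the same monotonicity gives
$$\mathsf m(t,v,\kappa-\kappa u)-\mathsf m(t,v,\kappa+\kappa u)\le m_t(\kappa-\kappa u)-m_t(\kappa+\kappa u).$$
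Apply the weak-type Hardy–Littlewood inequality to the measure $-dm_t$, whose mass is $O(s\log p)$. It shows that (A.2) holds for all $\kappa\in\mathcal W$ outside a set of measure $O(1/\log p)$.

By Fubini's theorem, we can fix $\kappa\in\mathcal W$ such that the background along the path is regular for all $t$ outside a set of measure $o(1)$.

### B.4. Lower bound

At regular times, (B.2), (B.4) and Proposition A.1 give
$$-\frac d{dt}\mathcal I=\varepsilon\sum_j(\Phi_j-\dot v_j\iota_j)\ge\varepsilon L\sum_j(1-\dot v_j)-\eta sL-o(sL).$$
At the other times, the same inequality holds with error $O(sL)$, since $\Phi_j\ge0$.

Put $v=v(1;\kappa)$. Dropping the probes at $t=1$,
$$\mathcal I(1,v,\kappa)\ge\tfrac12\log\det(I+\kappa K_v)\ge\tfrac12\log\det(I+K_v)-2\eta s\tau^2.$$
Integrate over $t$ and use (B.3):
$$I(\beta;Y)\ge\tfrac12\log\det(I+K_v)+\varepsilon L\sum_j(1-v_j)-O(\eta sL)-o(sL).$$
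The first two terms form a concave function of $v\in[0,1]^p$. Its minimum is attained at a vertex $v=1_A$, where it equals $\psi(A)+\varepsilon L|A^c|$. Letting $\eta\downarrow0$ and using (B.1) and (2.2) completes the proof. ∎

## C. Proof of Theorem 2.2

### C.1. Lower bound

Take $\mu_j=\tau$. Write $b_j=c_jb_j'$, where all factors are independent, $c_j\sim$ Bernoulli$(\varepsilon^\gamma)$, and $b_j'\sim$ Bernoulli$(\varepsilon')$ with $\varepsilon'=\varepsilon^{1-\gamma}$.

Given $c$, we have a model of the same type on the columns $\mathcal L=\{j:c_j=1\}$, with $L$ replaced by $L'=(1-\gamma)L$. We mark its quantities with a prime. We claim that
$$I(\beta;Y\mid c)\ge\varepsilon\sum_j\min\{\omega_j,L'\}-o(sL).\tag{C.1}$$

By Lemma 2.1(a) and Carathéodory's theorem, $\omega$ is a convex combination of at most $p$ vectors $w^\sigma$. Let $F$ be an initial segment of one of these orderings. Then $K'_{F\cap\mathcal L}$ has mean $K_F$, and its summands have norm at most $\varepsilon'\tau^2$. By (T2), w.o.p.,
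$$\|K'_{F\cap\mathcal L}-K_F\|\le1/\log p$$
for all such $F$ simultaneously. Also $|\mathcal L|\sim p\varepsilon^\gamma$ w.o.p. On this event the smaller design satisfies (C1) and (C2).

By submodularity and (2.1), for every $A\subset\mathcal L$ and each of these orderings,
$$\psi'(A)\ge(1-o(1))\,\varepsilon'\sum_{j\in A}w_j^\sigma.$$
Averaging over the orderings replaces $w^\sigma$ by $\omega$. Therefore
$$\min_{A\subset\mathcal L}\{\psi'(A)+\varepsilon'L'|\mathcal L\setminus A|\}\ge(1-o(1))\,\varepsilon'\sum_{j\in\mathcal L}\min\{\omega_j,L'\}.$$
Theorem 2.1 holds along every admissible sequence, so it applies uniformly on this event. Taking expectations proves (C.1).

The $c_j$ are independent, and $c\to\beta\to Y$ is a Markov chain. By (C.1) and Theorem 2.1,
$$\sum_jI(c_j;Y)\le I(c;Y)=I(\beta;Y)-I(\beta;Y\mid c)\le\gamma L\,\varepsilon\,\#\{j:\omega_j>L'\}+o(sL).\tag{C.2}$$

Let $\hat S$ be the support selected by any procedure. If $E|\hat S|>2s$, its risk exceeds $s$ and there is nothing to prove. Otherwise, apply the variational formula for relative entropy with the test function $\gamma L\,1\{c_j=1,\ j\in\hat S\}$:
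$$I(c_j;Y)\ge\gamma L\,P(c_j=1,\ j\in\hat S)-\log\{1+P(j\in\hat S)\}.$$
Sum over $j$ and compare with (C.2). The expected number of true signals in $\hat S$ is at most $\varepsilon\,\#\{j:\omega_j>L'\}+o(s)$. Subtracting this from $s$ gives the lower bound. ∎

### C.2. Upper bound

The set of possible $\mu$ is finite. By the minimax theorem, it suffices to bound the Bayes risk along an arbitrary sequence of priors on $\mu$. We use a screening step and a cleaning step, following the pattern of Wasserman and Roeder (2009).

*Splitting the data.* Draw an independent $z^*\sim N(0,I_n)$, and put
$$Y_1=\frac{Y+\sqrt\gamma\,z^*}{\sqrt{1+\gamma}},\qquad Y_2=Y-\frac{z^*}{\sqrt\gamma}.$$
The two noise vectors are independent. The vector $Y_1$ follows (1.1) with $\tau^2$ replaced by $\tau^2/(1+\gamma)$.

Let $\psi_1$ be the corresponding set function. Choose $A$ to minimize $\psi_1(A)+\varepsilon L|A^c|$, and put $D=A^c$.

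We claim that $A\subset A^+:=\{j:\omega_j\le(1+\gamma)L\}$. Let $F=A\setminus A^+$. By (2.1), each increment of $\psi_1$ is at least $1/(1+\gamma)$ times the corresponding increment of $\psi$. Minimality of $A$, submodularity and Lemma 2.1(b) give
$$\varepsilon L|F|\ge\psi_1(A)-\psi_1(A\cap A^+)\ge\frac{\psi(A^+\cup F)-\psi(A^+)}{1+\gamma}\ge\frac{\varepsilon}{1+\gamma}\sum_{j\in F}\omega_j.$$
This forces $F=\emptyset$.

We estimate $\beta_A$ by zero, at a cost of at most $\varepsilon|A^+|$. It remains to estimate $\beta_D$ with $o(s)$ errors, and we may assume $D\ne\emptyset$. Adding an element of $D$ to $A$ cannot lower the objective, so
$$\tau^2\ge2(1+\gamma)L.\tag{C.3}$$
Below, vectors indexed by $D$ are extended by zero.

*Screening.* For fixed $\mu$, Theorem 2.1 gives
$$H(\beta_D\mid Y_1)=H(b_D)-I(b;Y_1)+I(b_A;Y_1\mid b_D)=o(sL).$$
Here we used $H(b_D)\le\varepsilon(L+1)|D|$ and $I(b_A;Y_1\mid b_D)\le\psi_1(A)$. Not knowing $\mu$ adds at most $I(\mu;\beta)\le s\log2$. Hence $H(\beta_D\mid Y_1)=o(sL)$ under the prior as well.

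Choose $\zeta\to0$ so slowly that $H(\beta_D\mid Y_1)=o(\zeta^2sL)$ and $\zeta L\to\infty$. Define the list
$$\mathcal C=\big\{u\in\{0,\pm\tau\}^D:\ P(\beta_D=u\mid Y_1)\ge e^{-\zeta^2sL},\ \ |Xu|^2\le sL/\zeta\big\}.$$
Then $|\mathcal C|\le e^{\zeta^2sL}$. Since $E|X\beta_D|^2=O(sL)$, Markov's inequality gives $P(\beta_D\in\mathcal C)\to1$.

*Cleaning.* Fix $c>0$ such that $2c<c_0$ and $(1-2c)^2(1+\gamma)>1$. Let $\hat u$ maximize
$$\hat Q(u)=(Xu)'Y_2-(1-c)\tau\|u\|_1,\qquad u\in\mathcal C.$$
Put $V_j=x_j'X(\beta-\varepsilon\mu)$ and $Q(u)=\sum_j\{u_jV_j-(1-c)\tau|u_j|\}$.

The noise in $Y_2$ is independent of $\mathcal C$, and $|\varepsilon X\mu|^2=O(s)$ by (C2). The Gaussian maximal inequality therefore gives
$$\max_{u\in\mathcal C}|\hat Q(u)-Q(u)|=O_P\big(\sqrt\zeta\,sL+sL/\sqrt{\zeta L}\big)=o_P(sL).\tag{C.4}$$

Define $d_j=|V_j-\beta_j|$ if $b_j=1$, and $d_j=(|V_j|-(1-2c)\tau)_+$ if $b_j=0$. Checking each coordinate separately,
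$$Q(\beta_D)-Q(u)\ge c\tau^2\|u-\beta_D\|_0-2\tau\sum_jd_j.\tag{C.5}$$

We show that $E\sum_jd_j=O(s)$, conditionally on any $\mu$. If $b_j=1$, then (C2) gives $E[d_j\mid b_j=1]=O(1)$.

Suppose $b_j=0$, and let $W_j$ be the part of $V_j$ that comes from non-neighbors. As in Proposition A.1, for each fixed $a\in(0,1)$,
$$E(|W_j|-a\tau)_+\le e^{-(a^2-o(1))\tau^2/2}.$$
The centering terms from the neighbors total $o(1)$. There are three cases.

- No neighbor is a signal. By (C.3), the contribution to $Ed_j$ is at most $\varepsilon^{(1-2c)^2(1+\gamma)-o(1)}$.
- Exactly one neighbor is a signal. By (C3), the contribution is at most $\varepsilon p^{o(1)}e^{-(c_0-2c)^2\tau^2/2}$.
- At least two neighbors are signals. The contribution is at most $\varepsilon^2p^{o(1)}$.

Each contribution is $o(\varepsilon)$, which proves $E\sum_jd_j=O(s)$.

On the event $\beta_D\in\mathcal C$, we have $\hat Q(\hat u)\ge\hat Q(\beta_D)$. So (C.4) and (C.5) give $\|\hat u-\beta_D\|_0=o_P(s)$.

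Finally, output zero if $\mathcal C$ is empty or $\|\hat u\|_0>2s$. The loss divided by $s$ is then uniformly integrable, so the expected loss on $D$ is $o(s)$. ∎
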